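# The optimal capacity bound in hyperbolic space for given area and second quermassintegral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Li and Xiong bounded the capacity of a star-shaped mean convex domain in $\mathbb H^n$ by a function of its area and its second quermassintegral $W_2$. For every $n\ge3$ we prove a bound that is strictly smaller for every such domain other than a ball. It gives the exact supremum of the capacity of mean convex domains with prescribed area and $W_2$. With the positive part of the mean curvature, it holds for all smooth compact domains. We also prove a sharp bound for the $p$-capacity, $1<p<\infty$, of any smooth compact domain in a complete noncompact manifold with $\mathrm{Ric}\ge-(n-1)$. For $n=3$ and $p=2$ it reads $\mathrm{Cap}_2(K)\le\frac12\int_{\partial K}(H+2)_+$.

## 1. Introduction

Throughout, $n\ge3$ and $m=n-1$. A *compact domain* $K$ is the closure of a nonempty bounded open set with smooth boundary. It need not be connected. We write $H_K$ for the sum of the principal curvatures of $\partial K$, positive on spheres. The capacity $\mathrm{Cap}_p(K)$ is the infimum of $\int|\nabla u|^p$ over compactly supported Lipschitz functions with $u=1$ on $K$. For $K\subset\mathbb H^n$ set
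$$W_2(K)=\frac1{n(n-1)}\int_{\partial K}H_K-\frac{|K|}n .$$
Define $W_2^+(K)$ in the same way with $(H_K)_+$ in place of $H_K$. Finally, let
$$c_p(h)=\Big(\int_0^\infty(\cosh t+h\sinh t)^{-\frac m{p-1}}dt\Big)^{1-p}\quad(h>-1),\qquad c_p(h)=0\quad(h\le-1).$$
For geodesic balls in $\mathbb H^n$ we have $\mathrm{Cap}_p(B_r)=|\partial B_r|\,c_p(\coth r)$.

### Known results

Let $K\subset\mathbb H^n$ be star-shaped and mean convex, and let $B$ be a ball with $|\partial B|=|\partial K|$. Let $M_B(t)$ be the total mean curvature of a sphere of area $e^t|\partial K|$, and put
$$x=n(n-1)\big(W_2(K)-W_2(B)\big).$$
Brendle, Guan and Li [2] showed that $x\ge0$. The main theorem of Li, Li and Xiong [9, Theorem 1] is
$$\mathrm{Cap}_2(K)\le\Big(\int_0^\infty\frac{dt}{M_B(t)+x\,e^{\frac{n-2}{n-1}t}}\Big)^{-1}.\tag{1.1}$$
We have rewritten their formula, using that its denominator is affine in $W_2(K)$ and that all their estimates are equalities for $B$.

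Under the same hypotheses, Jin, Wan and Xiao [8, Theorem 4.1] proved for $1<p\le2$ that
$$\mathrm{Cap}_p(K)\le\min\Big\{\mathrm{Cap}_p(B')\Big(\frac{|\partial K|}{|\partial B'|}\Big)^{2-p},\ \mathrm{Cap}_p(B)\Big(1+\frac x{M_B(0)}\Big)^{p-1}\Big\},\tag{1.2}$$
where $B'$ is a ball with $W_2(B')=W_2(K)$. They also give bounds by $W_{n-1}$ and by $L^q$ averages of $H_K$, under convexity or star-shapedness assumptions.

On complete noncompact manifolds with $\mathrm{Ric}\ge-m$, Jin, Lü and Yin [7, Theorem 1.3] proved
$$\mathrm{Cap}_p(K)\le\Big(\frac m{p-1}\Big)^{p-1}\int_{\partial K}\max\{1,H_K/m\}^m.\tag{1.3}$$
When $H_K>m$ everywhere, or $0\le H_K<m$ everywhere, they also obtained bounds that can be written as
$$\mathrm{Cap}_p(K)\le\int_{\partial K}c_p(H_K/m)\,\Big(\frac{v}{\min_{\partial K}v}\Big)^p,\tag{1.4}$$
where $v$ is an explicit positive, strictly monotone function of $H_K$.

### New results

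Put $\mu(r)=c_2(\coth r)-(n-2)\coth r$. We will see that $0<\mu\le1$.

**Theorem 1.** *Let $n\ge3$.*

*(a) Let $K\subset\mathbb H^n$ be any compact domain. Let $B$ be a ball with $|\partial B|=|\partial K|$, and let $r_V$ be the radius of a ball of volume $|K|$. Then*
$$\mathrm{Cap}_2(K)\le\mathrm{Cap}_2(B)+n(n-2)\big(W_2^+(K)-W_2(B)\big)-\frac{\mu(r_V)^2}{n-2}\big(|B|-|K|\big).\tag{1.5}$$
*By the isoperimetric inequality the last term may be dropped, and then equality holds only for geodesic balls.*

*(b) For every ball $B$ and every $\omega\ge W_2(B)$,*
$$\sup\big\{\mathrm{Cap}_2(K):\ H_K>0,\ |\partial K|=|\partial B|,\ W_2(K)=\omega\big\}=\mathrm{Cap}_2(B)+n(n-2)\big(\omega-W_2(B)\big).$$

*(c) If $K$ is star-shaped, mean convex and not a ball, then the bound (1.5) is strictly smaller than (1.1), and strictly smaller than (1.2) with $p=2$.*

The maximizing sequences in (b) are finite unions of balls. We do not claim that star-shaped domains approach this supremum.

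**Theorem 2.** *Let $M^n$, $n\ge3$, be complete, connected and noncompact with $\mathrm{Ric}\ge-m$. Let $K\subset M$ be any compact domain.*

*(a) If $p\ge2$, then*
$$\mathrm{Cap}_p(K)\le\int_{\partial K}c_p(H_K/m).\tag{1.6}$$
*If $M=\mathbb H^n$ and $M\setminus K$ is connected, equality holds exactly for geodesic balls.*

*(b) If $1<p<2$, then $\mathrm{Cap}_p(K)\le|\partial K|\,c_p(\bar h)$, where $\bar h\ge-1$ is defined by $|\partial K|\,c_2(\bar h)=\int_{\partial K}c_2(H_K/m)$. Geodesic balls in $\mathbb H^n$ give equality.*

For $n=3$ one has $c_2(h)=(1+h)_+$. So every compact domain with $H_K\ge-2$ satisfies
$$\mathrm{Cap}_2(K)\le|\partial K|+\frac12\int_{\partial K}H_K .$$
This is a hyperbolic form of Szegő's inequality $\mathrm{Cap}_2\le\frac12\int H$ for convex bodies in $\mathbb R^3$. See [11], and [3, 12] for Euclidean extensions.

Inequality (1.6) implies (1.3), because $\cosh t+h\sinh t\le\max\{1,h\}e^t$. It also removes both the sign conditions and the factor $(v/\min v)^p$ from (1.4).

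The function $c_p$ in (1.6) cannot be replaced by a smaller one. Equality holds for balls in $\mathbb H^n$. It also holds for all slabs $[r_1,r_2]\times\Sigma$ in the metrics $dr^2+\cosh^2r\,g_\Sigma$ ($\Sigma$ closed hyperbolic) and $dr^2+e^{2r}g_\Sigma$ ($\Sigma$ closed flat). These examples realize every value $h>-1$.

For convex $K\subset\mathbb H^n$, (1.6) complements Jin's lower bound [6, Theorem 1.3]. That bound is the same integral, with the geometric mean of the principal curvatures in place of the arithmetic mean.

### Method

As in [11, 1, 3, 9], the test functions are constant on the leaves of an expanding flow. The new point is the speed, which is no longer $1/H$. For Theorem 2 it is $c_p(H/m)^{-1/(p-1)}$. For Theorem 1 it is a constant multiple of $1/(H+\lambda(t))$, where the shift $\lambda(t)$ is steered by the enclosed volume. Shifted speeds appear, for another purpose, in Moore's work [10].

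We use the elliptic regularization of Huisken and Ilmanen [5]. We pass to the limit only in integral inequalities, so no regularity theory for weak flows is needed.

## 2. The model functions

For $a>0$ and $h>-1$ let $J(t)=\cosh t+h\sinh t$ and $y(h)=(\int_0^\infty J^{-a})^{-1}$. Thus $c_p=y^{p-1}$ when $a=m/(p-1)$. The function $y$ is a smooth bijection $(-1,\infty)\to(0,\infty)$ with $y'>0$ and $y(1)=a$. For $a=2$ it equals $1+h$.

The addition formulas give $y(J'(t)/J(t))=J(t)^{-a}/\int_t^\infty J^{-a}$. Differentiating at $t=0$ yields
$$(1-h^2)y'=y^2-ahy.\tag{2.1}$$

**Lemma 3.** *If $a>2$, then $y>(a-1)h$, $y'<a-1$ and $y''>0$. If $m\ge2$ and $p\ge2$, then $c_p$ is convex on $\mathbb R$.*

*Proof.* We use a sign rule. Suppose $(1-h^2)z'=Pz-f$ on $(-1,\infty)$, with $f>0$ and $P(1)>0$. Then $z>0$. Indeed $z(1)>0$, and at a zero nearest to $1$ on either side, $z'$ would have the wrong sign.

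Put $e=y-(a-1)h$ and $z=a-1-y'$. From (2.1) and its first two derivatives,
$$(1-h^2)e'=\big(e+(a-2)h\big)e-(a-1),\tag{2.2}$$
$$(1-h^2)z'=\big(2y+(2-a)h\big)z-(a-2)e,$$
$$(1-h^2)y'''=\big(2y+(4-a)h\big)y''-2y'z.$$
At $h=1$ the three coefficients equal $a-1$, $a+2$ and $a+4$.

Let $a\ne2$. If $a>1$, the rule gives $e>0$, and then shows that $z$ has the sign of $a-2$. If $a\le1$, then $z<0$ trivially. In both cases the third equation shows that $y''$ has the sign of $a-2$. This proves the first assertion. It also shows that $c_p=y^{p-1}$ is convex on $(-1,\infty)$ when $a\ge2$.

If $a<2$, put $\phi=y^{2/a}$. By (2.1), $(1-h^2)\phi'=\frac2a\phi y-2h\phi$, and so
$$(1-h^2)\phi''=\phi\Big[\frac2a\Big(\frac2a+1\Big)y'-2\Big].$$
The bracket is decreasing, and it vanishes at $h=1$ because the left side does. Hence $\phi''\ge0$, and $c_p=\phi^{m/2}$ is convex on $(-1,\infty)$.

Since $c_p$ is increasing and tends to $0$ at $-1$, its extension by zero is convex. ∎

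## 3. A regularized flow

In this section $M$ is complete with $\mathrm{Ric}\ge-m$. Let $D$ be a compact domain containing $K$ in its interior. Put $\Omega=\operatorname{int}D\setminus K$ and $\rho=\operatorname{dist}(\cdot,\partial D)$.

### Pointwise identities

For $\varepsilon>0$ and $w\in C^3(\overline\Omega)$ set
$$s=\sqrt{\varepsilon^2+|\nabla w|^2},\quad Z=\frac{\nabla w}s,\quad\theta=1-|Z|^2=\frac{\varepsilon^2}{s^2},\quad H=\operatorname{div}Z,\quad N=\nabla_ZZ .$$
Let $\nu=\nabla w/|\nabla w|$, extended as any measurable unit field where $\nabla w=0$.

With $G=I-Z\otimes Z$, the endomorphism $S=\nabla Z=s^{-1}G\nabla^2w$ is conjugate to the symmetric endomorphism $s^{-1}G^{1/2}(\nabla^2w)G^{1/2}$. The $(\nu,\nu)$ entry of the latter is
$$\sigma=\theta s^{-1}\nabla^2w(\nu,\nu).$$
Therefore $\operatorname{tr}S^2\ge H^2/n$, and
$$\operatorname{tr}S^2\ge\sigma^2+\frac{(H-\sigma)^2}m\ge\sigma^2+\frac{H^2}m-\frac{2H\sigma}m.\tag{3.1}$$
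Since $\nabla s=(\nabla^2w)Z$, we have $N=s^{-1}G\nabla s$ and
$$\langle N,\nu\rangle=|Z|\sigma,\qquad\langle Z,\nabla\theta\rangle=-2|Z|^2\sigma,\qquad\langle N,\nabla s\rangle\ge\frac{s|Z|^2\sigma^2}\theta.\tag{3.2}$$
Also
$$s-\varepsilon\le(1-\theta)s=\langle Z,\nabla w\rangle\le|\nabla w|\le s.\tag{3.3}$$
Commuting derivatives gives
$$\operatorname{div}N=\langle Z,\nabla H\rangle+\operatorname{tr}S^2+\mathrm{Ric}(Z,Z).\tag{3.4}$$
If $w\ge0$ and $w=0$ on $\partial K$, we take $\nu$ on $\partial K$ to be the outer normal of $K$. Then
$$\sigma=H-|Z|H_K\quad\text{on }\partial K.\tag{3.5}$$

### Existence

A *support function* for $\rho$ at $x$ is a smooth function $f$ near $x$ with $f\ge\rho$, $f(x)=\rho(x)$ and $|\nabla f|\equiv1$. Support functions exist at every $x\in\Omega$, with $\Delta f(x)$ uniformly bounded above. Near $\partial D$, take $\rho$ itself. Elsewhere use Calabi's trick: take $t_0+\operatorname{dist}(\cdot,x_0)$, where $x_0$ lies at a fixed distance $t_0$ along a shortest geodesic from $\partial D$ to $x$, and apply Laplacian comparison. The same holds for $\operatorname{dist}(\cdot,\partial K)$.

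Fix the following data.

- Numbers $\ell,\delta>0$ with $\delta\rho\ge\ell$ on $\partial K$.
- An increasing function $g\in C[0,\infty)\cap C^\infty(0,\infty)$ with $g(\infty)=\infty$.
- A function $\Gamma\ge0$ such that, at each $x\in\Omega$, $\rho$ has a support function with $\Delta f(x)\le\Gamma(x)$.
- For each $\varepsilon\in(0,\delta]$, a continuous map $\Lambda=\Lambda_\varepsilon:C^1(\overline\Omega)\to C^0(\overline\Omega)$.

We assume that $\Lambda[v]$ is Lipschitz, and is $C^{1,1}$ when $v\in C^2(\overline\Omega)$ is nonnegative. We also assume, with $C_0$ independent of $\varepsilon$ and $v$, that
$$g(2\delta)+\Gamma<\Lambda[v]\le C_0,\qquad|\nabla\Lambda[v]|\le C_0\Big(1+\big|g\big(\sqrt{\varepsilon^2+|\nabla v|^2}\big)\big|\Big).\tag{3.6}$$

**Proposition 4.** *For each $\varepsilon\in(0,\delta]$ there is a solution $w=w_\varepsilon\in C^3(\overline\Omega)$ of*
$$H=g(s)-\Lambda[w]\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial K,\qquad w=\ell\ \text{ on }\partial D.\tag{3.7}$$
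*It satisfies $w\ge\max\{0,\ell-\delta\rho\}$. The functions $w$, $s$ and $H$ are bounded uniformly in $\varepsilon$, and*
$$\int_\Omega s|\sigma|\to0\quad\text{as }\varepsilon\to0.\tag{3.8}$$

*Proof.* For $\tau\in[0,1]$ put $\tau_1=\min\{2\tau,1\}$ and $\tau_2=(2\tau-1)_+$. In (3.7), replace $\Lambda$ by $\Lambda^\tau=\tau_1\Lambda+(1-\tau_1)g(\varepsilon)$ and $\ell$ by $\tau_2\ell$. Write $g(s)-g(\varepsilon)=\langle E(\nabla w),\nabla w\rangle$ with $E$ smooth. The equation becomes
$$s^{-1}\operatorname{tr}(G\nabla^2w)-\langle E,\nabla w\rangle=\tau_1\big(g(\varepsilon)-\Lambda[w]\big).\tag{3.9}$$
We first estimate solutions $w\in C^2(\overline\Omega)$, uniformly in $\tau$ and $\varepsilon$. The right side of (3.9) is nonpositive, so $w\ge0$. Schauder theory then gives $w\in C^3(\overline\Omega)$.

*Boundary gradient.* Let $|\nabla f|\equiv1$ and $\lambda>0$. At an interior local maximum of $w-\lambda f$ we have $|\nabla w|=\lambda$ and $H\le|Z|\Delta f$. For the support functions above and a large fixed $\lambda$, this contradicts $H\ge g(\lambda)-C_0$. Hence
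$$w\le\lambda\operatorname{dist}(\cdot,\partial K),\qquad w\le\tau_2\ell+\lambda\rho .$$
If $\tau_2>0$, then $\tau_1=1$. At an interior minimum of $w+\delta\rho$ we would have $s\le2\delta$ and $H\ge-\Gamma$, contradicting (3.6). So $w\ge\tau_2\ell-\delta\rho$, which is also true when $\tau_2=0$. These barriers bound $w$ in $\Omega$ and $|\nabla w|$ on $\partial\Omega$.

*Interior gradient.* At an interior maximum of $s$ we have $\operatorname{div}N\le0$ and $\nabla H=-\nabla\Lambda^\tau$. By (3.4) and (3.6),
$$\tfrac1n\big(g(s)-\Lambda^\tau\big)^2\le\operatorname{tr}S^2\le m+C_0(1+|g(s)|).$$
This bounds $g(s)$, and hence $s$ and $H$.

*Existence.* Fix $\varepsilon$. The global Hölder gradient estimate for equations in divergence form [4, Theorem 13.2] and Schauder estimates bound all these solutions in $C^2(\overline\Omega)$. Given $v\in C^{1,1/2}(\overline\Omega)$, evaluate $s,G,E,\Lambda$ in (3.9) at $v$ and solve the resulting linear Dirichlet problem. This defines a continuous compact map $C^{1,1/2}\times[0,1]\to C^{1,1/2}$. It vanishes at $\tau=0$, and its fixed points are bounded. The Leray–Schauder theorem [4, Theorem 11.6] gives a fixed point at $\tau=1$.

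*Proof of (3.8).* Let $\varphi,b$ be smooth functions of $s>0$ with $\varphi'=bg'$. By (3.4) and (3.7),
$$\operatorname{div}(\varphi Z-bN)=\varphi H+b\langle Z,\nabla\Lambda\rangle-b\big(\operatorname{tr}S^2+\mathrm{Ric}(Z,Z)\big)-b'\langle N,\nabla s\rangle.\tag{3.10}$$
Take $b=1+s$ and $\varphi=(1+s)g(s)-\int_0^sg$, and integrate over $\Omega$. Since $w$ is locally constant on $\partial\Omega$, there we have $|\sigma|\le|H|+|H_{\partial\Omega}|$. So the boundary flux is bounded, and
$$\int_\Omega\big(\sigma^2+\langle N,\nabla s\rangle\big)\le C.$$
Fix $s_0>0$ and let $\varepsilon\le s_0/2$. On $\{s\ge s_0\}$, (3.2) gives $\sigma^2\le\frac43\varepsilon^2s_0^{-3}\langle N,\nabla s\rangle$. On the complement, $s|\sigma|\le s_0|\sigma|$. Thus $\limsup_{\varepsilon\to0}\int s|\sigma|\le Cs_0$. Let $s_0\to0$. ∎

### Passing to capacity

Fix $0<L\le\ell$. A *test function* is a nonnegative $\eta\in C^1_c([0,L))$. For every $C^1$ vector field $Y$,
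$$-\int_\Omega\eta'(w)\langle Y,\nabla w\rangle=\eta(0)\int_{\partial K}\langle Y,\nu\rangle+\int_\Omega\eta(w)\operatorname{div}Y.\tag{3.11}$$
Along a sequence $\varepsilon\to0$, the push-forwards of $s^j\,d\mathrm{vol}$ under $w_\varepsilon$ converge weakly to measures $T_j$, for $j\in\{1,2,p\}$.

**Lemma 5.** *Let $\alpha$ and $f$ be continuous on $[0,L]$.*

*(i) Suppose a finite measure $T$ on $[0,L)$ satisfies $\int(-\eta'-\alpha\eta)\,dT\le\eta(0)\Phi+\int\eta f\,dt$ for all test functions. Then $T\le X\,dt$, where $X'=\alpha X+f$ and $X(0)=\Phi$.*

*(ii) If $f>0$ and $T_p\le f\,dt$ on $(0,L)$, then $\mathrm{Cap}_p(K)\le\big(\int_0^Lf^{-1/(p-1)}dt\big)^{1-p}$.*

*Proof.* (i) Given $0\le\psi\in C_c([0,L))$, let $\eta$ solve $-\eta'-\alpha\eta=\psi$ and vanish near $L$. Then $\eta\ge0$, and the hypothesis reads $\int\psi\,dT\le\int\psi X\,dt$.

(ii) Take $0\le\zeta\in C_c((0,L))$ with $\int\zeta=1$. The function $u=\int_{w_\varepsilon}^\infty\zeta$, extended by $1$ on $K$ and by $0$ outside $D$, is admissible. Letting $\varepsilon\to0$ gives $\mathrm{Cap}_p(K)\le\int\zeta^pf\,dt$. Now let $\zeta$ approach a multiple of $f^{-1/(p-1)}$. ∎

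## 4. Proof of Theorem 2

Both sides of the inequalities vary continuously when the metric is multiplied by a constant. So, to prove them, we may assume $\mathrm{Ric}\ge-mq^2$ with $0<q<1$.

### The inequality for $p\ge2$

Let $y=c_p^{1/(p-1)}$ and $g(s)=m\,y^{-1}(s)$, so that $g(0)=-m$. Choose $q'\in(q,1)$, $\delta>0$ and $R>1$ with
$$g(2\delta)<-mq',\qquad q\coth\big(q(R-1)\big)\le q'.$$
Given $L>0$, put $\ell=L+\delta(R+2)$ and choose $D$ so large that $\delta\rho\ge\ell$ on $\partial K$.

By Laplacian comparison we may take $\Gamma=mq'$ on $\{\rho\ge R\}$, and $\Gamma=C_1$, a constant, elsewhere. Let $\Lambda\ge0$ be a fixed smooth function, equal to $C_1$ on $\{\rho\le R\}$ and to $0$ on $\{\rho\ge R+1\}$. Proposition 4 applies. Since $w\ge\ell-\delta\rho$, we have $\Lambda=0$ and $H=g(s)$ on $\{w<L\}$.

Set $\beta(s)=\frac1mc_p'(g(s)/m)$. This function is positive, and it is nondecreasing by Lemma 3. By its definition and (2.1),
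$$(s^{p-1})'=\beta g',\qquad s^{p-1}g+\beta\,(m-g^2/m)=(p-1)s^p.\tag{4.1}$$
For $\tau\in(0,1)$, let $b$ be $\beta$ times a smooth nondecreasing cutoff that vanishes near $0$ and equals $1$ on $[\tau,\infty)$. Put $\varphi(s)=\tau^{p-1}+\int_\tau^sbg'$. Write $o(1)$ for terms that tend to $0$ as $\tau\to0$, uniformly in $s$ and $\varepsilon$. Then
$$\begin{gathered}\varphi=s^{p-1}+o(1),\qquad\varphi g+b\,(m-g^2/m)=(p-1)s^p+o(1),\\ \varphi+b\,(H_K-g)\le c_p(H_K/m)+o(1).\end{gathered}\tag{4.2}$$
For $s\ge\tau$ these hold without error, by (4.1) and the tangent line inequality for the convex function $c_p$. For $s\le\tau$, use $0\le\varphi\le\tau^{p-1}$, $0\le b\le\beta(\tau)\le\beta(1)$, $g=-m+o(1)$, and
$$\beta(\tau)\big(H_K-g(\tau)\big)_+\le c_p(H_K/m).$$

Let $Y=\varphi Z-bN$. Note that $b'\ge0$, and that $b\le C_\tau s$ on the bounded range of $s$. By (3.10), (3.1)–(3.3) and (4.2), on $\{w<L\}$ we have
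$$\operatorname{div}Y\le(p-1)s^p+o(1)+C_\tau s|\sigma|,\qquad\big|\langle Y,\nabla w\rangle-s^p\big|\le o(1)+C_\tau(\varepsilon+s|\sigma|).$$
On $\partial K$, (3.5) and $b(1-|Z|)\le b\theta\le C_\tau\varepsilon$ give
$$\langle Y,\nu\rangle=|Z|\big(\varphi+b(|Z|H_K-g)\big)\le c_p(H_K/m)+o(1)+C_\tau\varepsilon .$$

Let $\Phi>0$ be any number with $\Phi\ge\int_{\partial K}c_p(H_K/m)$. Insert these estimates in (3.11). Let $\varepsilon\to0$, using (3.8), and then let $\tau\to0$. We obtain
$$\int\big(-\eta'-(p-1)\eta\big)\,dT_p\le\eta(0)\Phi .$$
By Lemma 5,
$$T_p\le\Phi e^{(p-1)t}dt\quad\text{on }[0,L),\tag{4.3}$$
and $\mathrm{Cap}_p(K)\le\Phi(1-e^{-L})^{1-p}$. Letting $L\to\infty$ proves (1.6).

### The inequality for $1<p<2$

Use the solutions just constructed for the exponent $2$, so that $g=m\,c_2^{-1}$. By Lemma 3, or directly if $m=2$, we have $c_2>hc_2'$ and $c_2''\ge0$. Hence $sg'-g>0$ and $g''\le0$. So $\xi(s)=g(s)/s$ satisfies
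$$\xi'=\frac{sg'-g}{s^2}>0,\qquad\xi''=\frac{g''}s-\frac{2(sg'-g)}{s^3}<0 .$$

Fix $h>\bar h$ and put $\Phi=|\partial K|c_2(h)$. Define
$$J(r)=\cosh r+h\sinh r,\qquad\bar s=c_2(J'/J),\qquad\bar A=|\partial K|J^m,\qquad t=\int_0^r\bar s\,dr .$$
Regard $\bar s$ and $\bar A$ as functions of $t\in[0,\infty)$. Then $d\bar A/dt=\bar A\,\xi(\bar s)$, and $\bar A\bar s=\Phi e^t$ by (2.1).

Let $\alpha_0(t)+\alpha_1(t)s$ be the tangent line of $\xi$ at $\bar s(t)$, so $\alpha_1>0$. On $\{w<L\}$ we have $H\le\alpha_0(w)s+\alpha_1(w)s^2$. Apply (3.11) to $Z$, and use (4.3) for the exponent $2$. This gives
$$\int(-\eta'-\alpha_0\eta)\,dT_1\le\eta(0)|\partial K|+\int\eta\,\alpha_1\Phi e^t\,dt .$$
So $T_1\le\bar A\,dt$ by Lemma 5(i). Concavity of $s^{p-1}$ gives
$$s^p\le(2-p)\bar s^{\,p-1}s+(p-1)\bar s^{\,p-2}s^2,$$
and therefore $T_p\le\bar s^{\,p-1}\bar A\,dt$. By Lemma 5(ii), with $L\to\infty$,
$$\mathrm{Cap}_p(K)\le\Big(\int_0^\infty\bar A^{-1/(p-1)}dr\Big)^{1-p}=|\partial K|\,c_p(h).$$
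Let $h\downarrow\bar h$.

### Equality in $\mathbb H^n$ for $p\ge2$

Write $\Phi(K)$ for the right side of (1.6), and suppose $\mathrm{Cap}_p(K)=\Phi(K)=\Phi$. Let $y=c_p^{1/(p-1)}$ on $\mathbb R$. For $\tau\in(0,1)$ choose a smooth positive nondecreasing function $F$, constant on a neighbourhood of $(-\infty,-m]$, with $y(\cdot/m)\le F\le y(\cdot/m)+\tau$. Let $f=1/F(H_K)$, and let $K_t$ be the domain bounded by $\exp(tf\nu)$.

At $t=0$ the mean curvature has variation $-\Delta f-(|\mathrm{II}|^2-m)f$. Where $H_K=-m$ this is nonpositive, so a corner of $c_p$ at $-1$ contributes nothing to the right derivative $\Phi'$ of $\Phi(K_t)$. Let $\beta_K=\frac1mc_p'(H_K/m)$ where $H_K>-m$, and $\beta_K=0$ elsewhere.

As functions of $H_K$, $\beta_K$ is nondecreasing and $f$ is nonincreasing. Smoothing the former and integrating by parts gives $\int\beta_K\Delta f\ge0$. So (4.1) and $fy\le1$ yield
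$$\Phi'\le(p-1)\Phi-\int_{\partial K}\beta_Kf\,|\mathrm{II}^\circ|^2,\tag{4.4}$$
where $\mathrm{II}^\circ$ is the trace-free second fundamental form.

Next, take a convex combination of an admissible function for $K_t$ and the function that falls linearly from $1$ to $0$ across the collar $K_t\setminus K$. Optimizing the combination gives
$$\mathrm{Cap}_p(K)^{-\frac1{p-1}}\ge\mathrm{Cap}_p(K_t)^{-\frac1{p-1}}+t\Big(\int_{\partial K}f^{1-p}\Big)^{-\frac1{p-1}}+o(t).$$
Since $\mathrm{Cap}_p(K_t)\le\Phi(K_t)$, we get $\Phi'\ge(p-1)\Phi^{p/(p-1)}(\int f^{1-p})^{-1/(p-1)}$. The right side tends to $(p-1)\Phi$ as $\tau\to0$. Because $f\ge1/(y+1)$, (4.4) forces $\mathrm{II}^\circ=0$ on $\{H_K>-m\}$. By the Codazzi equation, $H_K$ is locally constant on this set.

Since $\mathbb H^n\setminus K$ is connected, each component of $\partial K$ bounds a region contained in $K$, and so has a point with $H_K>m$. The whole component is therefore umbilic, and hence a geodesic sphere. Thus $K$ is a disjoint union of balls, and $\Phi$ is the sum of their capacities. If there are at least two balls, the maximum of their capacitary potentials has energy strictly less than this sum. So $K$ is a single ball. ∎

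## 5. Proof of Theorem 1(a)

Write $A(r)=|\partial B_r|$, $V(r)=|B_r|$ and $c(r)=c_2(\coth r)$. Let $r_A\ge r_V$ be the radius of $B$. Put
$$\kappa=\frac m{m-1},\qquad\gamma=\frac{m-2}{m-1}\,\mu,\qquad k=m-1-\frac{\mu^2}{m-1}.$$
Since $\mathrm{Cap}_2(B)=\kappa^{-1}\int_{\partial B}H_B+\mu(r_A)|\partial B|$, inequality (1.5) says exactly that
$$\mathrm{Cap}_2(K)\le\Phi:=\frac1\kappa\int_{\partial K}(H_K)_++\mu(r_A)|\partial K|+k(r_V)\big(|B|-|K|\big).\tag{5.1}$$
If $n=3$, then $\mu\equiv1$ and $k\equiv0$, and (5.1) follows from Theorem 2.

Assume now that $m\ge3$. In this section a prime denotes $d/dr$ and a dot denotes $d/dt$. By Lemma 3 with $a=m$, the function $\mu$ is positive and increasing, and it tends to $1$ as $r\to\infty$. So $k$ is decreasing and $k\ge3/2$. Using (2.2) for the third identity, we have
$$V'=A,\qquad A'=\kappa(c-\mu)A,\qquad\mu'=\gamma c-k,\qquad k'=-\frac{2\mu\mu'}{m-1}.\tag{5.2}$$

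### Step 1. The steered flow

Fix $L=\ell>0$ and $\delta=\mu(r_V)/4$, and let $g(s)=\kappa s$. Let $D$ be a ball centred at an interior point of $K$, so large that $\delta\rho\ge L$ on $\partial K$. Then $\rho$ is smooth in $\Omega$ with $\Delta\rho<0$, and we take $\Gamma=0$.

For $v\in C^1(\overline\Omega)$ define
$$a_v=\int_{\partial K}\frac{|\nabla v|}{\sqrt{\varepsilon^2+|\nabla v|^2}},\qquad\mathcal V_v(t)=|K|+|\Omega\cap\{v<t\}|,\qquad\overline{\mathcal V}_v(t)=\frac1\varepsilon\int_t^{t+\varepsilon}\mathcal V_v .$$
Let $r_v(0)\in[r_V,r_A]$ be the solution of
$$A(r)+\kappa\mu(r)\big(V(r)-|K|\big)=\max\{a_v,A(r_V)\}.\tag{5.3}$$
It exists and is unique. Indeed $a_v\le|\partial K|$, while the left side is strictly increasing on $[r_V,\infty)$, equals $A(r_V)$ at $r_V$, and is at least $|\partial K|$ at $r_A$.

For $t\ge0$ let $r_v$ solve
$$\dot r=\frac{A+\kappa\mu\,d_+}{cA+\mu'\,d_+},\qquad d=V(r)-\overline{\mathcal V}_v(t).\tag{5.4}$$
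The right side is positive and locally Lipschitz in $(r,t)$. It is uniformly bounded, because $d_+\le V\le A/m$ and $c\ge m$. So $r_v\in C^{1,1}_{\rm loc}[0,\infty)$, and $r_v$ depends continuously on $v$. Set
$$\Lambda[v]=\kappa\,\mu\big(r_v(v_+)\big).$$
Since $\mu'$ is bounded on $[r_V,\infty)$, the hypotheses of Proposition 4 hold. We obtain $w=w_\varepsilon\ge0$ with
$$H=\kappa\big(s-\mu(r_\varepsilon(w))\big).\tag{5.5}$$
Here $r_\varepsilon,a_\varepsilon,\mathcal V_\varepsilon$ denote the objects above for $v=w_\varepsilon$.

Put $\mathcal A_\varepsilon(t)=a_\varepsilon+\int_{\{w<t\}}H$. By the divergence theorem and Fubini's theorem, on $[0,L)$ the push-forward of $\langle Z,\nabla w\rangle\,d\mathrm{vol}$ under $w$ is $\mathcal A_\varepsilon\,dt$.

The functions $\mathcal A_\varepsilon$ and $\mathcal V_\varepsilon$ are uniformly bounded and have uniformly bounded variation. By the theorems of Helly and Arzelà–Ascoli, we may pass to a subsequence along which

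- $\mathcal A_\varepsilon\to\mathcal A$ and $\mathcal V_\varepsilon\to\mathcal V$ pointwise,
- $a_\varepsilon\to a_0\le|\partial K|$,
- $r_\varepsilon\to r$ uniformly on $[0,L]$.

By monotonicity, $\overline{\mathcal V}_\varepsilon\to\mathcal V$ at the continuity points of $\mathcal V$. Hence $\dot r_\varepsilon\to\dot r$ boundedly almost everywhere, and $r$ solves (5.4) with $d=V(r)-\mathcal V$. Write $r_0=r(0)$. Below, $A,V,c,\mu,\gamma,k$ are evaluated at $r(t)$ unless indicated otherwise.

### Step 2. Area and volume in the limit

We claim that for almost every $t\in(0,L)$,
$$d\ge0\qquad\text{and}\qquad\mathcal A=A+\kappa\mu d=(cA+\mu'd)\,\dot r.\tag{5.6}$$

Apply the isoperimetric inequality of $\mathbb H^n$ to the sets $K\cup\{w<t\}$. Together with the coarea formula and (3.3), this gives in the limit
$$\mathcal A(t)\ge A\big(V^{-1}(\mathcal V(t))\big)\quad\text{for a.e. }t\in(0,L).\tag{5.7}$$
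Next integrate (5.5) over $\{w<t\}$. We have $\int_{\{w<t\}}s=\int_0^t\mathcal A_\varepsilon+O(\varepsilon)$. With $\mu_\varepsilon=\mu\circ r_\varepsilon$, we also have
$$\int_{\{w<t\}}\mu_\varepsilon(w)=\mu_\varepsilon(t)\mathcal V_\varepsilon(t)-\mu_\varepsilon(0)|K|-\int_0^t\dot\mu_\varepsilon\mathcal V_\varepsilon .$$
In the limit,
$$\mathcal A+\kappa\mu\mathcal V=a_0+\kappa\mu(r_0)|K|+\kappa\int_0^t\big(\mathcal A+\mu'\dot r\,\mathcal V\big).\tag{5.8}$$
By (5.7), the left side is at least $A(r_V)+\kappa\mu(r_0)|K|$ almost everywhere. Letting $t\to0$ gives $a_0\ge A(r_V)$.

Let $P=\mathcal A-A-\kappa\mu d$. It is Lipschitz by (5.8), and $P(0+)=0$ by (5.3). From (5.8) and (5.2),
$$\dot P=\kappa\big[\mathcal A-(cA+\mu'd)\,\dot r\big].$$
Where $d\ge0$, (5.4) gives $\dot P=\kappa P$. Almost everywhere on $\{d<0\}$ we have $\mathcal A>A$ by (5.7), and $\dot r=1/c$. There,
$$P=\mathcal A-A+\kappa\mu|d|>0,\qquad0\le\dot P=\kappa\Big(\mathcal A-A+\frac{\mu'}c|d|\Big)\le\kappa P,$$
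because $\mu'/c<\gamma<\kappa\mu$. Thus $|\dot P|\le\kappa|P|$ almost everywhere, and $P\equiv0$. In particular $\{d<0\}$ is a null set. This proves (5.6).

### Step 3. A divergence inequality

In this step $\mu,\gamma,k$ are evaluated at $r_\varepsilon(w)$, and $\dot\mu=\dot\mu_\varepsilon(w)$. Consider
$$Y=sZ-\frac1\kappa N-\frac\mu m\,\theta Z .$$
The last term handles the region where $s$ is comparable to $\varepsilon$, across which the limiting flow jumps.

Apply (3.10) with $\varphi=s$ and $b=1/\kappa$. Using $\mathrm{Ric}(Z,Z)=-m(1-\theta)$, (3.1), (3.3) and (5.5), we find
$$\operatorname{div}\Big(sZ-\frac N\kappa\Big)\le sH+\frac{m-H^2/m}\kappa+\dot\mu s-(m-1)\theta-\frac{\sigma^2}\kappa+\frac2m(s-\mu)\sigma+O(\varepsilon).$$
Since $H=\kappa(s-\mu)$, the first two terms on the right add up to $s^2-\gamma s+k$. By (3.2) and $\theta s\le\varepsilon$,
$$\operatorname{div}\Big(\frac\mu m\theta Z\Big)=-\frac{\mu^2\theta}{m-1}-\frac{2\mu}m(1-\theta)\sigma+O(\varepsilon).$$
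Subtracting,
$$\operatorname{div}Y\le s^2+(\dot\mu-\gamma)s+k+\frac2ms\sigma+O(\varepsilon)-\Big[k\theta+\frac{\sigma^2}\kappa+\frac{2\mu\theta\sigma}m\Big].$$
Completing the square shows that the bracket is at least $\theta(k-\kappa\mu^2\theta/m^2)$. This is nonnegative, because $k\ge3/2$ and $\kappa/m^2\le1/6$. So the bracket may be dropped.

Moreover $\langle Y,\nabla w\rangle=s^2+O(\varepsilon+s|\sigma|)$. On $\partial K$, (3.5) gives
$$\langle Y,\nu\rangle=|Z|\Big(\mu+\frac{|Z|H_K}\kappa-\frac{\mu\theta}m\Big)\le\mu|Z|+\frac{(H_K)_+}\kappa .$$

### Step 4. Conclusion

Let $\eta$ be a test function. By Fubini's theorem,
$$\int_\Omega\eta(w)\,k(r_\varepsilon(w))=-\int_0^L\frac{d}{dt}\big(\eta\,k(r_\varepsilon)\big)\,(\mathcal V_\varepsilon-|K|)\,dt .$$
Let $\varepsilon\to0$, write $\mathcal V=V-d$, and integrate the term containing $V-|K|$ by parts. The limit is
$$\eta(0)k(r_0)\big(V(r_0)-|K|\big)+\int\eta\,(kA+k'd)\,\dot r\,dt+\int\dot\eta\,kd\,dt .$$
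Now insert the estimates of Step 3 into (3.11) and let $\varepsilon\to0$, using (3.8). For the measure $T=T_2+(kd)\,dt$ we obtain
$$-\int\dot\eta\,dT\le\eta(0)\Phi_0+\int\eta\,dT_2+\int\eta\,\mathcal R\,dt,$$
where
$$\Phi_0=\frac1\kappa\int_{\partial K}(H_K)_++\mu(r_0)a_0+k(r_0)\big(V(r_0)-|K|\big),$$
$$\mathcal R=(\mu'\dot r-\gamma)\mathcal A+(kA+k'd)\,\dot r .$$
The remainder $\mathcal R$ vanishes. Indeed, by the two expressions for $\mathcal A$ in (5.6) and by (5.2),
$$\begin{aligned}\mathcal R/\dot r&=\mu'(A+\kappa\mu d)-\gamma(cA+\mu'd)+kA+k'd\\&=A(\mu'-\gamma c+k)+\mu\mu'd\,\frac{m-(m-2)-2}{m-1}=0 .\end{aligned}$$
Since $r_V\le r_0\le r_A$ and $a_0\le|\partial K|$, we have $\Phi_0\le\Phi$. Since $d\ge0$, we have $T_2\le T$. Therefore
$$\int(-\dot\eta-\eta)\,dT\le\eta(0)\Phi .$$
Lemma 5 gives $T_2\le T\le\Phi e^t\,dt$, and then $\mathrm{Cap}_2(K)\le\Phi/(1-e^{-L})$. Letting $L\to\infty$ proves (5.1). ∎

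## 6. Proof of Theorem 1(b) and (c)

For balls,
$$\Psi(r):=\mathrm{Cap}_2(B_r)-n(n-2)W_2(B_r)=\mu(r)A(r)+(n-2)V(r).$$
This function is positive and increasing.

**Proof of (b).** The upper bound follows from (a). If $\omega=W_2(B)$, it is attained by $B$. So let $\omega>W_2(B)$, and let $r_A$ be the radius of $B$.

Consider a disjoint union of one ball of radius $R$ and $j$ balls of radius $r$, with $A(R)+jA(r)=|\partial B|$. Here $0<r<r_j$, where $jA(r_j)=|\partial B|$. As $r$ runs through this interval, $W_2$ of the union varies continuously from $W_2(B)$ to $jW_2(B_{r_j})$. Since $W_2(B_r)/A(r)\to\infty$ as $r\to0$, the latter value tends to infinity with $j$. So for large $j$ we can choose $r$ such that the union has $W_2=\omega$.

Then $jW_2(B_r)\le\omega$ and $r\to0$ as $j\to\infty$. Hence $jA(r)\to0$ and $R\to r_A$.

Now move the balls far apart. The Green function decays, so the sum of their equilibrium measures has potential at most $1+o(1)$. The capacity of the union therefore tends to the sum of the capacities. That sum equals
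$$n(n-2)\omega+\Psi(R)+j\Psi(r)\ \ge\ n(n-2)\omega+\Psi(R).$$
As $j\to\infty$, the right side tends to $\mathrm{Cap}_2(B)+n(n-2)(\omega-W_2(B))$. ∎

**Proof of (c).** Here $x\ge0$ by [2], and $|K|<|B|$. So the right side of (1.5) is strictly less than $\mathrm{Cap}_2(B)+x/\kappa$. It remains to show that this number is at most each of the earlier bounds.

For positive functions $f_1,f_2$, the reverse Minkowski inequality states
$$\Big(\int\frac1{f_1+f_2}\Big)^{-1}\ge\Big(\int\frac1{f_1}\Big)^{-1}+\Big(\int\frac1{f_2}\Big)^{-1}.$$
Take $f_1=M_B(t)$ and $f_2=xe^{t/\kappa}$, the case $x=0$ being trivial. This shows that the bound (1.1) is at least $\mathrm{Cap}_2(B)+x/\kappa$.

For (1.2) with $p=2$, the monotonicity of $\Psi$ gives $\mathrm{Cap}_2(B')\ge\mathrm{Cap}_2(B)+x/\kappa$. Also $\mathrm{Cap}_2(B)>M_B(0)/\kappa$ because $\mu>0$, and so
$$\mathrm{Cap}_2(B)\Big(1+\frac x{M_B(0)}\Big)\ge\mathrm{Cap}_2(B)+\frac x\kappa .\qquad∎$$
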